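\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\muu}{\hat{\mu}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sta}{St^{aff}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
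\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title[The inverse problem for DT-invariants]{The inverse problem for DT-invariants of loop quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the integrality theorem of Donaldson--Thomas theory. A sequence of nonzero integers is the list of nonzero numerical Donaldson--Thomas invariants of a potential on the four loop quiver if and only if it is computable. With more loops, every sequence that can be computed quickly enough is realized term by term, in all dimensions at once. We also construct a single quiver with potential whose motivic invariants include, up to powers of $\LL^{1/2}$, the motivic vanishing cycle of every polynomial with integer coefficients.
\end{abstract}

\maketitle

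\tableofcontents

\section{Introduction}

Donaldson--Thomas theory began as a virtual count of stable sheaves on Calabi--Yau 3-folds \cite{Thomas}. D.\ Joyce and Y.\ Song \cite{JS} and M.\ Kontsevich and Y.\ Soibelman \cite{KS1} extended it to semistable objects in Calabi--Yau 3-categories. The local model for such a category is a quiver with potential, and the simplest quivers have one vertex and $m$ loops. To a potential $W\in\CC\langle x_1,\ldots,x_m\rangle$ the theory attaches motivic invariants $\Omega_n(W)$ and numerical invariants $\omega_n(W)$, one for each dimension $n\ge1$. They are also called BPS invariants, and we recall their definition in section 2. The basic general fact about them is the integrality theorem \cite{KS2},\cite{DM3}, according to which every $\omega_n(W)$ is an integer.

In the families that have been understood in all dimensions, much more than this is true. For $m=1$, B.\ Davison and S.\ Meinhardt \cite{DM1} treated every potential. They found that $\Omega_1(W)$ is the motivic vanishing cycle of $W$ and that $\Omega_n(W)=0$ for $n\ge2$. For $W=0$ the signs of the $\omega_n$ are predictable and the product $\prod_n(1-T^n)^{n\omega_n}$ is an algebraic function \cite{Rei1},\cite{Rei2}. Closed formulas are known for $\CC^3$, the conifold and $(-2)$-curves \cite{BBS},\cite{MMNS},\cite{DM2}, and there are positivity theorems for finite dimensional Jacobi algebras \cite{Dav1} and for tripled quivers; see the survey \cite{Dav2}. One would like to know how much of this structure belongs to Donaldson--Thomas theory itself and how much to the examples. In other words, which sequences occur? Our main result gives the following answer.

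\begin{Theorem}\label{main}
Let $b_1,b_2,\ldots$ be a finite or infinite sequence of nonzero integers. The following are equivalent.
\begin{enumerate}
\item The sequence is computable.
\item For some $m$ and some $W\in\CC\langle x_1,\ldots,x_m\rangle$, it is obtained by deleting the zeros from $\omega_1(W),\omega_2(W),\ldots$.
\item The same holds for some $W\in\ZZ\langle x_1,x_2,x_3,x_4\rangle$.
\end{enumerate}
\end{Theorem}

So, up to the position of the zeros, integrality and computability are the only laws that numerical Donaldson--Thomas invariants obey. The zeros are there to give a slow algorithm time to finish, and for a fast algorithm they are not needed. We call an integer sequence $(a_n)_{n\ge1}$ \emph{quickly computable} if a deterministic one-tape Turing machine, given $n$ in binary, prints $a_n$ in binary using $t(n)$ steps and $s(n)$ cells, where $t(n)s(n)=O(n)$. This covers every sequence computable in time polynomial in $\log n$. By trial division it also covers the M\"obius function and the characteristic function of the primes.

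\begin{Theorem}\label{exact}
There are absolute constants $m$ and $N$ with the following property. For every quickly computable sequence $(a_n)_{n\ge1}$ of integers there are
\begin{enumerate}
\item a potential $W\in\ZZ\langle x_1,\ldots,x_m\rangle$ with $\omega_n(W)=a_n$ for all $n\ge1$,
\item a potential $W'\in\ZZ\langle x_1,\ldots,x_4\rangle$ with $\omega_{Nn}(W')=a_n$ for all $n\ge1$, and $\omega_n(W')=0$ whenever $N\nmid n$.
\end{enumerate}
\end{Theorem}

For example, one potential has $\omega_n=1$ for $n$ prime and $\omega_n=0$ otherwise. Theorem \ref{general} below is a more general statement, which allows many sequences of exponential growth. As a consequence of the construction, the vanishing found in \cite{DM1} for one loop cannot even be recognized for four.

\begin{Corollary}\label{undecidable}
No algorithm decides, for given $W\in\ZZ\langle x_1,\ldots,x_4\rangle$, whether $\omega_n(W)=0$ for all $n\ge2$.
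\end{Corollary}

The one loop quiver was the first example to require motives with monodromy. Our last result shows that the motivic invariants of one fixed potential can be as complicated as vanishing cycles in general.

\begin{Theorem}\label{universal}
There is a symmetric quiver with two vertices and a potential $W$ over $\QQ$ with the following property. For every $k\ge1$ and every $f\in\ZZ[t_1,\ldots,t_k]$ there are $n\ge1$ and $e\in\ZZ$ such that
\[ \Omega_{(n,1)}(W)=\LL^{e/2}\int_{\AA^k}\phi_f\quad\mbox{in }\KK^{\muu}(\Sta/\CC). \]
\end{Theorem}

We should say what is not proved. Theorems \ref{main} and \ref{exact} control all dimensions, but only numerically. Theorem \ref{universal} is motivic, but concerns only the dimension vectors $(n,1)$. We do not know which sequences of motives $(\Omega_n)_{n\ge1}$ occur, nor whether two or three loops suffice in Theorem \ref{main}. \\

These results belong with the universality theorems of Belkale--Brosnan \cite{BB}, Vakil \cite{Vakil} and Reineke \cite{Rei3}. Computability enters as it does in Higman's embedding theorem \cite{Higman}, and undecidable questions about finite dimensional representations were found by Bridson and Wilton \cite{BW}. It is not hard to plant one given variety in one dimension by dimensional reduction \cite{BBS}. The difficulty is to control all dimensions with one finite expression, and we explain it briefly.

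An algebra $A$ with $g$ generators and $r$ relations $\rho_i$ gives the potential $\sum y_i\rho_i$. Its Donaldson--Thomas series is the generating series of the stack of $A$-modules, with the $n$-th coefficient multiplied by $\LL^{\kappa n^2}$, where $2\kappa=r-g+1$. This twist preserves integrality \cite{Rei1},\cite{KS2}, but it lets each simple module contribute to infinitely many $\omega_n$. Cancelling these contributions requires further relations, and these change $\kappa$. We escape from the circle as follows. For each $\kappa$ we construct an algebra $G_\kappa$ such that the free product with $G_\kappa$ undoes the twist in the limit $\LL\to1$. The modules of $G_\kappa$ are governed by Reineke's formula for the invariants of the $(2\kappa+2)$-loop quiver. The essential point is that the \emph{numbers} of generators and relations of $G_\kappa$ do not depend on $\kappa$. So $\kappa$ can be chosen last. \\

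The paper is organized as follows. Section 2 fixes the conventions, proves the form of dimensional reduction that we need and shows that the $\omega_n(W)$ are computable. Section 3 explains how to undo the twist. In section 4 we introduce a model of computation, and in section 5 we turn its programs into finitely presented algebras. Section 6 contains the proofs of Theorems \ref{main} and \ref{exact} and of the corollary. Theorem \ref{universal} is proved in the last section.

\section{Vanishing cycles}

We work over $\CC$ and use the conventions of \cite{DM1}. Thus $\KK^{\muu}(\Var/\CC)$ is the ring of $\muu$-equivariant motives with the convolution product, $\LL=[\AA^1]$ and $\LL^{1/2}=1-[\mu_2]$. Inverting the classes $[\Gl_n]=\prod_{i=0}^{n-1}(\LL^n-\LL^i)$ gives the $\lambda$-ring $\KK^{\muu}(\Sta/\CC)$.

Let $V$ be a variety with a good $\GG_m$-action and $h$ a function of weight $p>0$ on it. We put $[V,h]=[h^{-1}(0)]-[h^{-1}(1)]$, where $\mu_p$ acts on the second term. This class is additive over invariant stratifications. It vanishes if $(V,h)$ is equivariantly isomorphic to a product $V'\times\AA^1$ with its second projection \cite[section 4]{DM1}.

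Let $f$ be a function on a smooth variety $X$ of pure dimension $d$. We write $\int_X\phi_f$ for the sum, over all critical values $a$ of $f$, of the integrals of the motivic vanishing cycles \cite{DL2} of $f-a$. The normalization is such that $\int_X\phi_0=\LL^{-d/2}[X]$. Let $\Lo_p(X)$ be the space of arcs modulo $t^{p+1}$, and let $f_p$ send an arc $\gamma$ to the coefficient of $t^p$ in $f\circ\gamma$. Then
\begin{equation}\label{arcs}
\int_X\phi_f=-Z_f(\infty),\qquad Z_f(T)=\sum_{p\ge1}\LL^{-(p+1)d/2}\,[\Lo_p(X),f_p]\,T^p .
\end{equation}
Here $Z_f(T)$ is a linear combination of products of terms $uT^b/(1-uT^b)$, with $u$ a power of $\LL^{1/2}$, so that its value at infinity makes sense. For arcs based in a single fiber of $f$, this is the description of the vanishing cycle given in \cite[section 5]{DM1}. Arcs based at noncritical points contribute nothing. Indeed, over a stratum on which a partial derivative $\partial f/\partial x_i$ in \'etale coordinates is invertible, $f_p$ can replace the coefficient of $t^p$ in $x_i$ as a coordinate. This gives (\ref{arcs}).

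The next lemma is a variant of the dimensional reduction of \cite{BBS}.

\begin{Lemma}\label{reduction}
Let $h,\rho_1,\ldots,\rho_r$ be polynomials on $\AA^d$ such that the scheme $Z=\{\rho_1=\ldots=\rho_r=0\}$ is smooth. Put $f=h+\sum_iy_i\rho_i$ on $\AA^{d+r}$. Then
\[ \int_{\AA^{d+r}}\phi_f=\sum_{Z'}\LL^{(r-d+\dim Z')/2}\int_{Z'}\phi_{h|_{Z'}}, \]
where $Z'$ runs through the components of $Z$. For $h=0$ this equals $\LL^{(r-d)/2}[Z]$.
\end{Lemma}

\begin{proof}
Writing $y_i=\sum_jy_{i,j}t^j$, we have $f_p=h_p+\sum_i\sum_{j=0}^py_{i,p-j}(\rho_i)_j$. Order the functions $(\rho_i)_j$ and stratify $\Lo_p(\AA^d)$ according to the first one which does not vanish. Over such a stratum $f_p$ can replace $y_{i,p-j}$ as a coordinate, so the contribution is zero. The locus where all $(\rho_i)_j$ vanish is $\Lo_p(Z)$. Hence $[\Lo_p(\AA^{d+r}),f_p]=\LL^{r(p+1)}[\Lo_p(Z),h_p]$, and
\[ Z_f(T)=\sum_{Z'}\LL^{e/2}\,Z_{h|_{Z'}}(\LL^{e/2}T),\qquad e=r-d+\dim Z'. \]
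Rescaling $T$ does not change the value at infinity.
\end{proof}

Let $Q$ be a symmetric quiver with potential $W$. For a dimension vector $\gamma$ let $R_\gamma$ be the affine space of representations and $\Gl_\gamma$ the group of base changes. The motivic invariants $\Omega_\gamma(W)\in\KK^{\muu}(\Sta/\CC)$ are defined by
\begin{equation}\label{DT}
\Phi_W(T):=\sum_\gamma\frac{\int_{R_\gamma}\phi_{\tr W}}{\LL^{-\dim\Gl_\gamma/2}[\Gl_\gamma]}\,T^\gamma=\Sym\Bigl(\frac{1}{\LL^{1/2}-\LL^{-1/2}}\sum_{\gamma\ne0}\Omega_\gamma(W)T^\gamma\Bigr).
\end{equation}

To pass to numbers we use the weight polynomial. It is a ring homomorphism $\wt:\KK^{\muu}(\Sta/\CC)\to\QQ(s)$ with $\wt(\LL^{1/2})=-s$; see \cite{DL1},\cite{KS2}. A smooth projective variety with trivial action is sent to $\sum_i(-s)^i\dim H^i$. A variety $Y$ with $\mu_d$-action is sent to $(1-s)\wt(Y/\mu_d)+s\wt(Y)$, where the action is forgotten in both terms. For a loop quiver write
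\[ \wt(\Phi_W)=\Exp\Bigl(\frac{1}{s^{-1}-s}\sum_{n\ge1}\Omega_n(s)T^n\Bigr),\qquad \Exp a(s,T)=\exp\sum_{k\ge1}\frac{a(s^k,T^k)}{k}. \]
The integrality theorem \cite{KS2},\cite[Theorem A]{DM3} says that $\Omega_n(s)\in\ZZ[s^{\pm1}]$, and the numerical invariant is $\omega_n(W)=\Omega_n(1)$. With these signs, one loop gives $\omega_1(0)=-1$ and $\omega_1(x^d)=d-1$, as in \cite{DM1}. Since $(s^{2n}-1)/(s^{-1}-s)$ tends to $-n$, the numerical invariants are characterized by
\begin{equation}\label{limit}
\wt\Bigl(\frac{\Phi_W(\LL T)}{\Phi_W(T)}\Bigr)\Big|_{s=1}=\prod_{n\ge1}(1-T^n)^{n\,\omega_n(W)}.
\end{equation}

\begin{Proposition}\label{computable}
For every $W\in\CC\langle x_1,\ldots,x_m\rangle$ the function $n\mapsto\omega_n(W)$ is computable.
\end{Proposition}

\begin{proof}
The coefficients of $W$ lie in a finitely generated field, whose algebraic closure is a computable field. Over this field we find the critical values of $\tr W$ on $R_n$ by elimination, and we construct embedded resolutions of the corresponding fibers \cite{BM}. The formula of Denef and Loeser (see \cite{DL2} or \cite[section 5]{DM1}) expresses $\int\phi_{\tr W}$ through explicit varieties with actions of finite cyclic groups. Resolving again, their weight polynomials are reduced to the numbers $\dim H^q(Y,\Omega_Y^p)$ for explicit smooth projective varieties $Y$, and these can be computed with Gr\"obner bases. So we can compute any finite number of coefficients of $\wt(\Phi_W)$, and the first $n$ of them determine $\omega_n(W)$.
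\end{proof}

\section{Classical limits}

All series in this section have coefficients that are rational functions of $\LL$, or more generally Laurent series in $\eps=\LL-1$. We put $R=\QQ[[\eps]]$ and $K=\QQ((\eps))$.

\begin{Definition}
A series $\Phi\in1+TK[[T]]$ has the classical limit $F\in1+T\QQ[[T]]$ if $\Phi(\LL T)/\Phi(T)$ lies in $R[[T]]$ and reduces to $F$ modulo $\eps$.
\end{Definition}

Classical limits are multiplicative. If $\Phi(T)$ has the limit $F(T)$, then $\Phi(T^n)$ has the limit $F(T^n)^n$, as a telescoping product shows. By (\ref{limit}), our task is to prescribe the classical limit of $\Phi_W$.

\begin{Example}\label{oneloop}
For $\delta\in\QQ[t]$ let
\[ \Theta_\delta(T)=\sum_{n\ge0}\frac{[\{A\in\End(\CC^n)\mid\delta(A)\mbox{ is invertible}\}]}{[\Gl_n]}\,T^n. \]
Comparing coefficients gives $(1-\LL T)\Theta_1(\LL T)=\Theta_1(T)$, so $\Theta_1$ has the limit $(1-T)^{-1}$. Clearly $\Theta_t=(1-T)^{-1}$. By the decomposition into generalized eigenspaces, the matrices with one prescribed eigenvalue have the generating series $\Theta_1/\Theta_t=(1-T)\Theta_1$. Removing two eigenvalues, we get
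\[ \Theta_{t(t-1)}=(1-T)^{-2}\,\Theta_1^{-1}, \]
which has the limit $1-T$. These two series will supply the two signs.
\end{Example}

For an integer $\kappa\ge0$ let $F_\kappa\in1+T\ZZ[[T]]$ be the solution of
\[ F_\kappa=1+T\,F_\kappa^{-(2\kappa+1)}. \]
The next proposition is modelled on the multiplicativity of Voiculescu's $S$-transform \cite{Voi}.

\begin{Proposition}\label{untwist}
Suppose that $G=\sum G_nT^n$ has the classical limit $F_\kappa$ and that $\Phi=\sum\Phi_nT^n$ has the classical limit $F$. Then
\[ \Psi=\sum_{n\ge0}\LL^{\kappa n^2}[\Gl_n]\,G_n\Phi_n\,T^n \]
has the classical limit $F$.
\end{Proposition}

\begin{proof}
Let $Y$ be the operator $a(T)\mapsto a(\LL T)$ and put $D=Y-1$. For $u\in R[[y]]$ let $u(D)$ be the operator multiplying $T^n$ by $u(\LL^n-1)$. A bar denotes reduction modulo $\eps$.

We begin with an observation. Say that $\Xi\in1+TK[[T]]$ has the limit $F'$ \emph{to order $N$} if the condition in the definition holds modulo $T^N$. In that case $D$ preserves the lattice $\Lambda=(R[T]/T^N)\,\Xi$ in $K[T]/T^N$. It acts on $\Lambda/\eps\Lambda\cong\QQ[T]/T^N$ as multiplication by $F'-1$, so $D^N\Lambda\subset\eps\Lambda$. Hence the power series $u(D)$ converges on $\Lambda$, and
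\begin{equation}\label{symbol}
u(D)\Lambda\subset\Lambda,\qquad u(D)\mbox{ acts on }\Lambda/\eps\Lambda\mbox{ as multiplication by }\bar u(F'-1).
\end{equation}

Apply this to $\Xi=G$ and all $N$. We obtain an $R$-linear map
\[ R[[y]]\longrightarrow R[[T]],\qquad u\longmapsto G^{-1}\cdot u(D)G, \]
whose reduction is $\bar u\mapsto\bar u(F_\kappa-1)$. The reduction is bijective because $F_\kappa-1=T+\ldots$. Both modules are torsion free and $\eps$-adically complete, so the map itself is bijective. As $DG/G\in TR[[T]]$, there is $u\in R[[y]]$ with $DG=T\,u(D)G$, that is,
\[ (\LL^{n+1}-1)G_{n+1}=u(\LL^n-1)\,G_n\qquad(n\ge0). \]
The equation defining $F_\kappa$ shows that $\bar u=(1+y)^{-(2\kappa+1)}$. Therefore
\[ v:=\LL^\kappa(1+y)^{2\kappa+1}u\in1+\eps R[[y]]. \]
Put $\gamma_n=\LL^{\kappa n^2}[\Gl_n]G_n$. Since $[\Gl_{n+1}]=\LL^n(\LL^{n+1}-1)[\Gl_n]$, we find $\gamma_0=1$ and $\gamma_{n+1}=v(\LL^n-1)\gamma_n$.

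Let $\Gamma$ be the operator multiplying $T^n$ by $\gamma_n$, so that $\Psi=\Gamma\Phi$. It commutes with $Y$, and $\Gamma\circ T=S\circ\Gamma$ for $S=T\circ v(D)$. Write $Y\Phi=\sum_if_iT^i\Phi$ with $f_i\in R$. Applying $\Gamma$ gives
\begin{equation}\label{difference}
Y\Psi=\sum_{i\ge0}f_i\,S^i\Psi .
\end{equation}
We show by induction that $\Psi$ has the limit $F$ to order $N$, the case $N=1$ being trivial. Suppose this holds for $N$. By (\ref{symbol}) and $\bar v=1$, for each $a\in R[[T]]$ there is $a'\in a+\eps R[[T]]$ with $S(a\Psi)\equiv Ta'\Psi$ modulo $T^{N+1}$. As $S$ raises the order in $T$, it follows that $S^i\Psi\equiv a_i\Psi$ modulo $T^{N+1}$ for some $a_i\in T^i+\eps R[[T]]$. Only the terms with $i\le N$ in (\ref{difference}) matter modulo $T^{N+1}$. So $Y\Psi/\Psi\equiv\sum_{i\le N}f_ia_i$, which is the claim for $N+1$.
\end{proof}

\begin{Lemma}\label{exponents}
Put $M=2\kappa+2$. Then $F_\kappa=\prod_{n\ge1}(1-T^n)^{n\xi_n}$, where
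\[ \xi_n=\xi_n(\kappa)=\frac1{n^2}\sum_{d\mid n}\mu(n/d)\,(-1)^d\binom{Md-1}{d-1} \]
and $\mu$ is the M\"obius function. The $\xi_n$ are integers with $|\xi_n|\le2^{Mn}$.
\end{Lemma}

\begin{proof}
The series $z=F_\kappa-1$ satisfies $z=T(1+z)^{1-M}$. By Lagrange inversion the coefficient of $T^n$ in $\log F_\kappa$ is
\[ \frac1n\,[z^{n-1}](1+z)^{-1-(M-1)n}=\frac{(-1)^{n-1}}{n}\binom{Mn-1}{n-1}. \]
The same coefficient in the logarithm of the product is $-\frac1n\sum_{d\mid n}d^2\xi_d$. M\"obius inversion gives the formula, and the bound follows from it. Reineke proved that
\[ \frac1{n^2}\sum_{d\mid n}\mu(n/d)(-1)^{(M-1)(n-d)}\binom{Md-1}{d-1} \]
is an integer for all $M,n\ge1$; it is his Donaldson--Thomas invariant of the $M$-loop quiver (see \cite{Rei1} and \cite[section 3]{Rei2}). For even $M$ this number is $(-1)^n\xi_n$.
\end{proof}

\section{Automata}

We use the polynomial automata of \cite{BDSW}, equipped with an acceptance condition. What matters for us is the number of registers. The size of the alphabet and the degrees of the polynomials will be irrelevant.

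\begin{Definition}
An automaton with $\ell$ registers consists of a finite alphabet $\Sigma$, an initial vector $v^0\in\QQ^\ell$, polynomial maps $P_\sigma:\QQ^\ell\to\QQ^\ell$ for $\sigma\in\Sigma$, and a test polynomial $\tau$ on $\QQ^\ell$. The final vector of a word $\sigma_1\ldots\sigma_n$ is $P_{\sigma_n}\circ\cdots\circ P_{\sigma_1}(v^0)$. The word is accepted if $\tau$ vanishes at its final vector.
\begin{enumerate}
\item The automaton counts the sequence $(c_n)_{n\ge1}$ if it accepts exactly $c_n$ words of length $n$.
\item It computes the sequence $(a_n)_{n\ge1}$ if it accepts exactly one word of each length $n\ge1$, and there are polynomials $\alpha,\beta$ on $\QQ^\ell$, independent of $n$, such that $\beta\ne0$ and $\alpha/\beta=a_n$ at the final vector of this word.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{tricks}
The following constructions will be used freely.
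\begin{enumerate}
\item One register can hold the state of an arbitrary finite automaton, which we call the control. By interpolation, the updates of all registers and the test may depend on this state in any way.
\item Several tests can be combined by taking the sum of their squares.
\item Replacing $\Sigma$ by $\Sigma\times\Sigma'$ lets the automaton read a second word of the same length. We call this adding a track.
\item Replacing $\Sigma$ by $\Sigma^C$ lets it read $C$ letters in one step, with the same registers.
\end{enumerate}
\end{Remark}

\begin{Lemma}\label{count}
If an automaton with $\ell$ registers computes integers $a_n$ with $|a_n|\le b^n$ for some integer $b\ge2$, then the sequences $\max(a_n,0)$ and $\max(-a_n,0)$ are counted by automata with $\ell+2$ registers.
\end{Lemma}

\begin{proof}
Add two tracks with alphabet $\{0,\ldots,b-1\}$, and two registers which read them as the digits of integers $0\le k,k'<b^n$. Add the test $\pm\alpha=(k+k'+1)\beta$. It has $\max(\pm a_n,0)$ solutions $(k,k')$.
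\end{proof}

Consider a deterministic one-tape Turing machine which halts on every binary input $n\ge1$, using $t(n)\ge1$ steps and $s(n)$ cells, where $t(n)s(n)=O(n)$. We write a configuration as the word formed by the cells used so far, with the state attached to the scanned cell. Let $w_0,\ldots,w_t$ be the successive configurations on input $n$. There is a constant $C$ such that the word
\[ w_0\,\#\,w_1\,\#\cdots\#\,w_{t-1}\,\#\,\$\,w_t\,\# \]
has length at most $Cn$ for all $n$. We pad it with a new letter to length exactly $Cn$ and call the result the \emph{transcript} for $n$. The next lemma is the device familiar from Post's correspondence problem \cite{Post}.

\begin{Lemma}\label{transcript}
There is an automaton with five registers which, among the words of length $Cn$, accepts only the transcript for $n$.
\end{Lemma}

\begin{proof}
The control checks that the word has the displayed shape followed by padding, that each $w_i$ is a configuration, that $w_0$ is the initial configuration for some input $n'\ge1$, and that $w_t$ and no other $w_i$ is a halting configuration. The second register reads $n'$ in binary and the third counts the letters.

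The successor $w^+$ of a configuration $w$ differs from $w$ only next to the scanned cell. So, while reading $w_0\#\cdots w_{t-1}\#$, the control can produce $w_0^+\#\cdots w_{t-1}^+\#$ with bounded delay. Identify the letters with nonzero digits in some base $b$. The fourth register stores the word produced so far as an integer in base $b$; its updates have the form $x\mapsto b^kx+c$. The fifth register stores $w_1\#\cdots w_t\#$ in the same way. We test that these two registers agree, which means that $w_{i+1}=w_i^+$ for all $i$, and that the number of letters is $Cn'$.
\end{proof}

\begin{Corollary}\label{quick}
There is an absolute constant $\ell_0$ such that every quickly computable sequence is the difference of two sequences counted by automata with $\ell_0$ registers.
\end{Corollary}

\begin{proof}
Add to the automaton of Lemma \ref{transcript} a register that reads the signed binary number in $w_t$, and read $C$ letters at a time. The result computes $(a_n)$. As $|a_n|\le2^{s(n)}$ and $s(n)=O(n)$, Lemma \ref{count} applies.
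\end{proof}

\begin{Proposition}\label{uniform}
There is an absolute constant $\ell_1$ such that, for every $\kappa\ge0$, the sequence $(\xi_n(\kappa))_{n\ge1}$ is the difference of two sequences counted by automata with $\ell_1$ registers.
\end{Proposition}

\begin{proof}
By Lemmas \ref{exponents} and \ref{count} it suffices to compute $(\xi_n)$ with a number of registers independent of $\kappa$.

Take a Turing machine which factors $n$ by trial division and prints the list of pairs $(\mu(n/d),d)$ for $d\mid n$, with $d$ in binary. Since $n$ has $n^{o(1)}$ divisors, this needs $n^{o(1)}$ cells and $n^{1/2+o(1)}$ steps, and Lemma \ref{transcript} applies. We add two registers which process the printed list. The first starts from $1$ at each entry and is updated by $y\mapsto3^cy^2$ on reading the binary digit $c$, so that it reaches $3^d$. The second accumulates
\[ X=\sum_{d\mid n}\mu(n/d)\,3^d. \]
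From now on we read $C$ letters at a time, so that the transcript has length $n$.

Add a track with letters $\eta_1,\ldots,\eta_n\in\{-1,0,1\}$, two registers computing $\sum_j\eta_j3^j$, and the test $\sum_j\eta_j3^j=X$. Expansions in base $3$ with digits $-1,0,1$ are unique. So exactly one word is accepted, and it has $\eta_j=\mu(n/j)$ for $j\mid n$ and $\eta_j=0$ otherwise.

The numbers $\beta_j=(-1)^j\binom{Mj-1}{j-1}$ satisfy $\beta_1=-1$ and $\beta_{j+1}=\beta_j\,p(j)/q(j)$, where
\[ p(j)=-\prod_{i=0}^{M-1}(Mj+i),\qquad q(j)=j\prod_{i=1}^{M-1}\bigl((M-1)j+i\bigr). \]
Add four registers $(j,x,y,z)$ with initial value $(1,0,-1,1)$, updated on reading $\eta$ by
\[ (j,x,y,z)\longmapsto\bigl(j+1,\;q(j)(x+\eta y),\;p(j)y,\;q(j)z\bigr). \]
Just before the $j$-th letter is read we have $z\ne0$, $y/z=\beta_j$ and $x/z=\sum_{i<j}\eta_i\beta_i$. At the end, therefore, $\xi_n=x/((j-1)^2z)$. The number $\kappa$ enters only through the polynomials $p$ and $q$.
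\end{proof}

\section{Algebras}

An algebra will mean a unital $\CC$-algebra given by a finite presentation with rational coefficients. The \emph{size} of the presentation is the pair formed by the numbers of generators and of relations. Let $\Rep_n(A)$ be the scheme of representations of $A$ on $\CC^n$. We call $A$ \emph{unobstructed} if all these schemes are smooth, and we put
\[ \Theta(A)=\sum_{n\ge0}\Theta_n(A)\,T^n,\qquad\Theta_n(A)=\frac{[\Rep_n(A)]}{[\Gl_n]}. \]
A representation of a free product $A*B$ is a pair of representations on the same space. A representation of a direct product $A\times B$ is a decomposition of the space into an $A$-module and a $B$-module. Hence
\begin{equation}\label{products}
\Theta_n(A*B)=[\Gl_n]\,\Theta_n(A)\,\Theta_n(B),\qquad\Theta(A\times B)=\Theta(A)\,\Theta(B),
\end{equation}
and both products are unobstructed if $A$ and $B$ are. Both have presentations whose size depends only on the sizes for $A$ and $B$. For $A\times B$ one adjoins a central idempotent.

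The tape of our automata will be an irreducible representation of $\mathfrak{sl}_2$. Let $U$ be generated by $\sE,\sF,\sH$ with
\[ [\sH,\sE]=2\sE,\qquad[\sH,\sF]=-2\sF,\qquad[\sE,\sF]=\sH. \]
The simple module $V_n$ of dimension $n$ has a basis of weight vectors $z_1,\ldots,z_n$ with $\sE z_j=z_{j+1}$ and $\sE z_n=0$. Every finite dimensional module has the form $\bigoplus_nV_n\otimes K_n$ and has no self-extensions. So $\Rep_k(U)$ is, as a scheme, a finite disjoint union of reduced orbits $\Gl_k/\prod_n\Gl(K_n)$. If $A$ is obtained from $U$ by adding generators and relations, it follows that
\begin{equation}\label{induced}
\Rep_k(A)=\coprod\;\Gl_k\times^{\prod_n\Gl(K_n)}\bigl(\mbox{scheme of extensions of the }U\mbox{-action to }A\bigr),
\end{equation}
with one term for each $k$-dimensional $U$-module $\bigoplus_nV_n\otimes K_n$.

To \emph{adjoin a diagonal generator} $u$ means to add $u$ together with the relations saying that it commutes with $\sH$ and with the Casimir element $\sH^2+2\sH+4\sF\sE$. These two elements separate the subspaces $z_j\otimes K_n$. So $u$ is given, for each $n$, by endomorphisms $u_1,\ldots,u_n$ of $K_n$. For diagonal $u$ and $u'$, the relation $u\sE=\sE u'$ says that $u_{j+1}=u'_j$ for $1\le j<n$.

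Let $S$ be obtained from $U$ by adjoining diagonal generators $p,p',q,q'$ with
\[ \sE\sF p'=1-p,\quad\sE\sF p=0,\quad pp'=0,\qquad\sF\sE q'=1-q,\quad\sF\sE q=0,\quad qq'=0. \]
The element $\sE\sF$ acts on $z_j$ by a scalar which vanishes only for $j=1$, and $\sF\sE$ by a scalar which vanishes only for $j=n$. So these equations have exactly one solution over any commutative base. In it, $p$ and $q$ are the projections onto $\bigoplus_nz_1\otimes K_n$ and $\bigoplus_nz_n\otimes K_n$.

\begin{Proposition}\label{algebra}
Suppose that an automaton with $\ell$ registers counts $(c_n)$, and let $\delta\in\QQ[t]$. There is an unobstructed algebra $B$, with a presentation whose size depends only on $\ell$, such that
\[ \Theta(B)=\prod_{n\ge1}\Theta_\delta(T^n)^{c_n}. \]
\end{Proposition}

\begin{proof}
Identify $\Sigma$ with $\{0,\ldots,b-1\}$. By interpolation there is a polynomial map $P:\QQ^{1+\ell}\to\QQ^\ell$ with $P(\sigma,v)=P_\sigma(v)$ for $\sigma\in\Sigma$. Adjoin to $S$ diagonal generators $\sigma,x,t,t'$ and an $\ell$-tuple $v$ of diagonal generators. Require these $\ell+4$ elements to commute with each other, and impose
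\begin{gather}
\prod_{i=0}^{b-1}(\sigma-i)=0,\quad p(v-v^0)=0,\quad v\sE=\sE P(\sigma,v),\quad q\,\tau(P(\sigma,v))=0,\label{run}\\
px=0,\qquad x\sE=\sE(bx+\sigma),\qquad t\sE=\sE t,\qquad t'\delta(t)=1.\nonumber
\end{gather}
This defines $B$, and the size of the presentation depends only on $\ell$.

On $V_n\otimes K_n$ the relations say the following. All $t_j$ are equal to one operator $t$, and $t'_j=\delta(t)^{-1}$. We have $v_1=v^0$ and $v_{j+1}=P(\sigma_j,v_j)$, and $x_j=\sum_{i<j}b^{j-1-i}\sigma_i$. Each $\sigma_j$ satisfies $\prod_i(\sigma_j-i)=0$, and $\tau(P(\sigma_n,v_n))=0$. Finally, for each fixed $j$, the operators $\sigma_j,x_j,v_j,t$ commute. Let $B_n$ be the algebra defined by these generators and relations. Then the scheme of extensions in (\ref{induced}) is the product over $n$ of the schemes of representations of $B_n$ on $K_n$.

We claim that $B_n$ is commutative, although commutation has been imposed only at equal indices. Suppose that $\sigma_1,\ldots,\sigma_{j-1}$ commute. They generate a quotient of the algebra of functions on $\Sigma^{j-1}$, and $x_j$ is an injective function on this finite set. So each of $\sigma_1,\ldots,\sigma_{j-1}$ is a polynomial in $x_j$ and commutes with $\sigma_j$. By induction all the $\sigma_j$ commute, and $t$ commutes with each of them. This proves the claim.

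Thus $B_n$ is the algebra of $\CC[t,\delta(t)^{-1}]$-valued functions on the set of accepted words of length $n$. It is the direct product of $c_n$ copies of $\CC[t,\delta(t)^{-1}]$, and so it is unobstructed with $\Theta(B_n)=\Theta_\delta^{c_n}$. By (\ref{induced}), $B$ is unobstructed and $\Theta(B)(T)=\prod_n\Theta(B_n)(T^n)$.
\end{proof}

Deducing infinitely many commutation relations from finitely many by such an induction is an idea that goes back to Baumslag \cite{Bau}.

\begin{Corollary}\label{signed}
Let $(a_n)$ be the difference of two sequences counted by automata with $\ell$ registers. There is an unobstructed algebra $B$, with a presentation whose size depends only on $\ell$, such that the coefficients of $\Theta(B)$ are rational functions of $\LL$ and $\Theta(B)$ has the classical limit $\prod_n(1-T^n)^{na_n}$.
\end{Corollary}

\begin{proof}
Write $a_n=c^+_n-c^-_n$. Apply Proposition \ref{algebra} to $(c_n^+)$ with $\delta=t(t-1)$ and to $(c_n^-)$ with $\delta=1$. Take the direct product and use Example \ref{oneloop}.
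\end{proof}

The last lemma of this section is responsible for the number four.

\begin{Lemma}\label{twotwo}
Let $A$ have $g$ generators and $r$ relations, and let $N\ge g+r+3$. There is an algebra $A'$ with two generators and two relations such that $\Rep_n(A')$ is empty for $N\nmid n$, and the stacks $\Rep_{Nk}(A')/\Gl_{Nk}$ and $\Rep_k(A)/\Gl_k$ are isomorphic for all $k$. In particular $\Theta(A')(T)=\Theta(A)(T^N)$, and $A'$ is unobstructed if $A$ is.
\end{Lemma}

\begin{proof}
The generators are $h$ and $x$, and the first relation is $\prod_{i=1}^N(h-i)=0$. Modulo this relation the Lagrange polynomials $e_1,\ldots,e_N\in\QQ[h]$ are orthogonal idempotents with sum $1$, and $x$ amounts to its $N^2$ blocks $x_{ij}=e_ixe_j$. The second relation will be a sum $\sum_{i,j}\rho_{ij}$ with $\rho_{ij}=e_i\rho_{ij}e_j$. It is equivalent to the $N^2$ relations $\rho_{ij}=0$.

Reading indices modulo $N$, we put $\rho_{ii}=x_{i,i+1}x_{i+1,i}-e_i$. Let $V$ be a vector bundle over a connected base with an action satisfying the relations chosen so far. Each map $x_{i,i+1}:e_{i+1}V\to e_iV$ is surjective. Going round the cycle, all $e_iV$ have the same rank, so $x_{i,i+1}$ is an isomorphism with inverse $x_{i+1,i}$. Put $\pi_1=\pi'_1=e_1$, and identify $e_iV$ with $e_1V$ by the mutually inverse maps
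\[ \pi_i=x_{12}x_{23}\cdots x_{i-1,i},\qquad\pi'_i=x_{i,i-1}\cdots x_{32}x_{21}\qquad(2\le i\le N). \]
The remaining data are the endomorphisms $y_{ij}=\pi_ix_{ij}\pi'_j$ of $e_1V$. Here $y_{N1}$ and $y_{1N}$ are inverse to each other, the other $y_{i,i\pm1}$ are the identity, and the $N^2-2N$ operators $y_{ij}$ with $j\ne i\pm1$ are arbitrary.

Choose $g$ of the latter to represent the generators of $A$. It remains to impose $y_{N1}=1$, the vanishing of the $N^2-2N-g$ unused operators, and the $r$ relations of $A$. These are at most $N^2-N$ conditions of the form $c=0$ with $c=e_1ce_1$. Assign to each of them a different pair $(i,j)$ with $i\ne j$ and put $\rho_{ij}=\pi'_i\,c\,\pi_j$. For the other pairs with $i\ne j$ put $\rho_{ij}=0$. Then $V\mapsto e_1V$ is the required isomorphism of stacks.
\end{proof}

\section{The four loop quiver with potential}

Let $A$ be an unobstructed algebra with generators $x_1,\ldots,x_g$ and relations $\rho_1,\ldots,\rho_r$, which we may take to have integer coefficients. Consider the potential $W_A=\sum_iy_i\rho_i$ on the quiver with $g+r$ loops. The trace form is nondegenerate, so Lemma \ref{reduction} gives $\int\phi_{\tr W_A}=\LL^{(r-g)n^2/2}[\Rep_n(A)]$ in dimension $n$. By (\ref{DT}),
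\begin{equation}\label{twist}
\Phi_{W_A}(T)=\sum_{n\ge0}\LL^{(r-g+1)n^2/2}\,\Theta_n(A)\,T^n .
\end{equation}

\begin{Theorem}\label{general}
For every $\ell$ there are $m$ and $N$ such that both conclusions of Theorem \ref{exact} hold for every sequence $(a_n)$ which is the difference of two sequences counted by automata with $\ell$ registers.
\end{Theorem}

\begin{proof}
Put $F=\prod_n(1-T^n)^{na_n}$. Corollary \ref{signed} gives an algebra $B$ such that $\Theta(B)$ has the classical limit $F$. By Lemma \ref{exponents} and Proposition \ref{uniform}, the same corollary gives for every $\kappa\ge0$ an algebra $G_\kappa$ such that $\Theta(G_\kappa)$ has the classical limit $F_\kappa$. The free product $A_\kappa=B*G_\kappa$ is unobstructed. By (\ref{products}) and Proposition \ref{untwist}, the series
\[ \Psi_\kappa(T)=\sum_{n\ge0}\LL^{\kappa n^2}\,\Theta_n(A_\kappa)\,T^n \]
has the classical limit $F$ for every $\kappa$. Moreover, $A_\kappa$ has a presentation with $g$ generators and $r$ relations, where $g$ and $r$ depend on $\ell$ but not on $\kappa$.

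(1) After adding relations $0=0$ we may assume that $r-g+1$ is even and nonnegative. Now choose $\kappa=(r-g+1)/2$, and let $W=W_{A_\kappa}$ and $m=g+r$. Then $\Phi_W=\Psi_\kappa$ by (\ref{twist}), and (\ref{limit}) gives $\omega_n(W)=a_n$ for all $n$.

(2) Fix an even number $N\ge g+r+3$ and choose $\kappa=N^2/2$. Let $A'$ be the algebra attached to $A_\kappa$ by Lemma \ref{twotwo}. The potential $W'=W_{A'}$ involves four variables, and by (\ref{twist})
\[ \Phi_{W'}(T)=\sum_{k\ge0}\LL^{(Nk)^2/2}\,\Theta_k(A_\kappa)\,T^{Nk}=\Psi_\kappa(T^N). \]
Its classical limit is $F(T^N)^N=\prod_n(1-T^{Nn})^{Nna_n}$. We conclude by (\ref{limit}) again.
\end{proof}

Together with Corollary \ref{quick}, this proves Theorem \ref{exact}.

\begin{Example}
Let $(a_n)$ be an integer sequence of at most exponential growth. Suppose that it satisfies a linear recursion with coefficients in $\QQ[n]$ whose leading coefficient does not vanish for $n\ge1$. As at the end of the proof of Proposition \ref{uniform}, it is computed by an automaton, here with a one letter alphabet. By Lemma \ref{count} and Theorem \ref{general}, it is the sequence of numerical invariants of a loop quiver with potential. The Fibonacci, Catalan and Ap\'ery numbers are examples.
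\end{Example}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{computable}. Assume (1). Take a Turing machine which prints $b_1,b_2,\ldots$ in turn, and let $t_1<t_2<\ldots$ be the steps at which these numbers are completed. Define
\[ a_n=\begin{cases}b_i&\mbox{if }n=2^{t_i},\\0&\mbox{otherwise.}\end{cases} \]
To find $a_n$, check whether $n$ is a power of two and, if so, run the machine for $\log_2n$ steps. This takes time polynomial in $\log n$, so $(a_n)$ is quickly computable. The potential $W'$ of Theorem \ref{exact} (2) satisfies (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{undecidable}]
Given a Turing machine, let $a_n=1$ if $n=2^t$ and the machine halts on the empty tape after exactly $t$ steps, and let $a_n=0$ otherwise. From the machine we can write down a program for $(a_n)$ with explicit bounds on its time and space. All constructions leading from this program to $W'$ are effective. Since $N\ge2$, we have $\omega_n(W')=0$ for all $n\ge2$ if and only if the machine does not halt.
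\end{proof}

\section{A universal quiver with potential}

We begin by numbering the polynomials. Every $n\ge1$ has a unique expansion in base $5$ with digits in $\{1,\ldots,5\}$. Write it with the leading digit first and append zeros to get a word $\sigma_1\ldots\sigma_n$ of length $n$. Let $k=k(n)$ be the position of the first digit $5$, and put $k=n$ if there is none. Take variables $t_1,\ldots,t_k$ and extend them periodically by $t_{j+k}=t_j$. Starting from $(\alpha,\beta)=(1,0)$, apply for $j=1,\ldots,n$ the rule
\[ (\alpha,\beta)\longmapsto\Pi(\sigma_j,t_j,\alpha,\beta)=\begin{cases}(\alpha t_j,\beta)&\mbox{if }\sigma_j=2,\\(1,\beta+\alpha)&\mbox{if }\sigma_j=3,\\(1,\beta-\alpha)&\mbox{if }\sigma_j=4,\\(\alpha,\beta)&\mbox{otherwise.}\end{cases} \]
By interpolation we regard $\Pi=(\Pi_1,\Pi_2)$ as a polynomial map over $\QQ$. Let $f^{(n)}\in\ZZ[t_1,\ldots,t_k]$ be the final value of $\beta$.

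Every $f\in\ZZ[t_1,\ldots,t_k]$ is equal to $f^{(n)}$ for some $n$ with $k(n)=k$. Indeed, start the word with $k-1$ digits $1$ and a digit $5$. Then build the monomials of $f$ one after another, using the digit $1$ to wait for the next variable needed. So Theorem \ref{universal} follows from the next statement.

\begin{Theorem}
There is a symmetric quiver with two vertices, a potential $W$ over $\QQ$ and an integer $c$ such that, for all $n\ge1$ and with $k=k(n)$,
\[ \Omega_{(n,1)}(W)=\LL^{(cn^2-2n+k+1)/2}\int_{\AA^k}\phi_{f^{(n)}}. \]
\end{Theorem}

\begin{proof}
There is an automaton with alphabet $\{0,\ldots,5\}$ whose only accepted word of length $n$ is $\sigma_1\ldots\sigma_n$. Its control checks that no nonzero digit follows a zero. One register evaluates the nonzero digits in base $5$, another counts the letters, and the test compares the two. The control can also record whether the letter just read was the first $5$. So there is a polynomial $\pi$ in the registers which equals $1$ at that moment and $0$ at all other times.

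Call the vertices $0$ and $\infty$. At the vertex $0$ we take the generators and relations of $S$. We adjoin diagonal generators $\sigma,v,t,\alpha,\beta$, commuting with each other, and two further generators $X,Y$. We impose the relations (\ref{run}) for our automaton, together with
\begin{gather*}
p(\alpha-1)=0,\qquad p\beta=0,\qquad(\alpha,\beta)\,\sE=\sE\,\Pi(\sigma,t,\alpha,\beta),\\
(1-\sE)X=1,\qquad Y\sE=\sE Y,\qquad Yp=\pi(v)Xp,\qquad tY=Yt.
\end{gather*}
Finally we add arrows $I:\infty\to0$ and $J:0\to\infty$ with the relations $IJ=p$ and $JI=1$. Let $g$ be the number of generators at the vertex $0$ and $r$ the number of relations at that vertex. There is one relation at $\infty$. For each relation $\rho$ add a loop $y_\rho$ at its vertex. The resulting quiver is symmetric, and we put
\[ W=h+\sum_\rho y_\rho\,\rho,\qquad h=q\,\Pi_2(\sigma,t,\alpha,\beta). \]

Let $Z_\gamma$ be the scheme of solutions of the relations in dimension $\gamma$. The relations on $I$ and $J$ force the dimension at $\infty$ to equal the rank of $p$, which is the number of simple summands of the $\mathfrak{sl}_2$-module at $0$. Hence $Z_{(n,0)}$ is empty for $n\ge1$. By Lemma \ref{reduction} the corresponding coefficients of $\Phi_W$ vanish. So $\Omega_{(n,0)}(W)=0$ for all $n\ge 1$, and the coefficient of $T^{(n,1)}$ in $\Phi_W$ is $\Omega_{(n,1)}(W)/(\LL^{1/2}-\LL^{-1/2})$.

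In dimension $(n,1)$ the $\mathfrak{sl}_2$-module is $V_n$, and all diagonal generators are diagonal matrices. We solve the relations over an arbitrary commutative base, with this module fixed. The relations (\ref{run}) determine $\sigma$ and $v$. Next, $Xz_1=z_1+\ldots+z_n$, so that $Yz_1=\pi(v)Xz_1=\sE^kz_1$. As $Y$ commutes with $\sE$, we get $Y=\sE^k$. The relation $tY=Yt$ then says that $t_{j+k}=t_j$, which leaves $t_1,\ldots,t_k$ free. The matrices $\alpha$ and $\beta$ are determined by these, and $\tr h=f^{(n)}(t_1,\ldots,t_k)$. The pairs $(I,J)$ form a torsor under the group $\GG_m$ of automorphisms of $V_n$. As in (\ref{induced}) we conclude that
\[ Z_{(n,1)}\cong\Gl_n\times^{\GG_m}(\GG_m\times\AA^k)\cong\Gl_n\times\AA^k, \]
and $\tr h$ is the pull-back of $f^{(n)}$. This scheme is smooth, and by (\ref{arcs})
\[ \int_{Z_{(n,1)}}\phi_{\tr h}=\LL^{-n^2/2}[\Gl_n]\int_{\AA^k}\phi_{f^{(n)}}. \]
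It is cut out by $rn^2+1$ equations in an affine space of dimension $gn^2+2n$. So Lemma \ref{reduction} contributes the factor $\LL^{e/2}$ with $e=(r-g+1)n^2-2n+k+1$. By (\ref{DT}),
\[ \Omega_{(n,1)}(W)=(\LL^{1/2}-\LL^{-1/2})\,\frac{\LL^{e/2}\,\LL^{-n^2/2}[\Gl_n]\int_{\AA^k}\phi_{f^{(n)}}}{\LL^{-(n^2+1)/2}[\Gl_n](\LL-1)}=\LL^{e/2}\int_{\AA^k}\phi_{f^{(n)}}. \]
This is the claim, with $c=r-g+1$.
\end{proof}

Taking $f=t_1^d$, we see that all the invariants $\LL^{-1/2}(1-[\mu_d])$ found in \cite{DM1} occur for this one potential, up to powers of $\LL^{1/2}$. In particular, the order of the monodromy on the invariants of a fixed quiver with potential can be unbounded.

\end{document}
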